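\documentclass[12pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\ddd}{{\mathbb D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\FF}{{\mathcal F}}

\begin{document}

\title{Uniform hyperbolicity of the disc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a handlebody, or any compact orientable irreducible 3-manifold,
and let $S$ be a subsurface of its boundary.
We prove that the disc graph of $(M,S)$ is hyperbolic, with a constant
that depends on neither $M$ nor $S$.
We also describe its geodesics, up to a universal error, in terms of
meridians made from one arc of each endpoint.
\end{abstract}

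\maketitle

\section{Introduction}\label{SA}

Let $M$ be a compact orientable irreducible 3-manifold, and let $S$ be a
compact connected subsurface of $\partial M$.
The main example is a handlebody together with its whole boundary.
A \emph{meridian} is a simple closed curve in $S$ which is null-homotopic in
$M$, but essential (that is, not null-homotopic) in $S$.
By Dehn's Lemma, it bounds a properly embedded disc.
(See \cite{Hem} for this and other standard facts about 3-manifolds.)
The \emph{disc graph}, $\ddd=\ddd(M,S)$, has a vertex for each isotopy class
of meridians, and an edge for each pair of classes with disjoint representatives.
We assume that it is non-empty, and write $d$ for its combinatorial metric.

The disc graph is the analogue, for the handlebody group, of the curve graph,
and the Hempel distance of a Heegaard splitting is the distance between two
disc graphs inside one curve graph.
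Masur and Schleimer proved that $\ddd$ is hyperbolic \cite{MS}.
Hamenst\"adt gave a second proof for handlebodies \cite{Ha1}.
Both proofs work through a hierarchy of subsurfaces, and both give a constant
which depends on the genus.

For the curve graph, this dependence was removed in \cite{A}, \cite{B},
\cite{CRS} and \cite{HPW}.
The last of these also treats arc graphs, and the graph of non-separating
curves is treated in \cite{R}.
For discs, the closest result concerns the position of $\ddd$ in the curve graph.
It is quasiconvex there \cite{MM}, and the constant can be taken to be
universal \cite{V}.
However, the inclusion is not in general a quasi-isometric embedding \cite{MS},
so this does not control the metric $d$.
To our knowledge, it has remained open whether the disc graphs are uniformly
hyperbolic.
We prove that they are:

\begin{thm}\label{A1}
There is a universal constant, $\delta$, such that $\ddd(M,S)$ is
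$\delta$-hyperbolic for all $M$ and $S$.
\end{thm}

To describe the proof, let $a,b$ be meridians in minimal position.
A \emph{bicorn meridian} is a meridian, $\alpha\cup\beta$, formed from an arc
$\alpha\subseteq a$ and an arc $\beta\subseteq b$, where the two
crossings of $a$ and $b$ at the corners have opposite signs.
These are among the bicorn curves of \cite{PS}, which in turn
are modelled on the unicorn arcs of \cite{HPW}.
Let $\LL(a,b)$ be the set of vertices of $\ddd$ represented by $a$, by $b$,
or by a bicorn meridian.
Theorem \ref{A1} will be deduced from:

\begin{thm}\label{A2}
For any vertices $a,b,c$ of $\ddd$, every element of $\LL(a,b)$ is within
distance $13$ of $\LL(a,c)\cup\LL(c,b)$.
Moreover, $\LL(a,b)$ is a universally bounded Hausdorff distance from any
geodesic from $a$ to $b$.
\end{thm}

For curves, the corresponding statement is very simple.
Among any three consecutive points at which $c$ meets $\alpha\cup\beta$,
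two lie on the same arc, and these two give a new bicorn.
For discs this fails, because the new bicorn has no reason to be a meridian.
The disc bounded by $c$ may cross the disc bounded by $\alpha\cup\beta$ in a
long family of parallel arcs, each running from $\alpha$ to $\beta$.

Our way around this has a parallel in the work of Bowditch and Iezzi on the sphere
graph \cite{BI}.
They map a surface into a doubled handlebody so that it is \emph{efficient} with
respect to a sphere, and pull the sphere back.
To compare two such maps, they pull the sphere back under a homotopy between them.
This gives a disc in a product, and a lemma of Masur and Schleimer
(\cite{MS}, Lemma 12.20) shows that its top and bottom are a universally
bounded distance apart.
Our situation is similar, one dimension down.
The disc bounded by $\alpha\cup\beta$ is a homotopy from $\alpha$ to $\beta$.
We first replace $c$ by a bicorn meridian with respect to which one end of this
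homotopy is efficient, and then pull back its disc.
There is no ambient product here to which the lemma of \cite{MS} could be
applied, so we have to prove a substitute.
This is Proposition \ref{C1}.
Its proof uses a count of pieces, in the spirit of the index arguments of
\cite{MS}, together with a periodicity argument in a tree.

The same proof applies to various electrified graphs.
Let $\FF$ be any family of non-empty essential multicurves in $S$.
Let $\ddd_\FF$ be obtained from $\ddd$ by joining two vertices whenever both
can be made disjoint from the same member of $\FF$.
If $\FF$ consists of all essential curves, this is the electrified disc graph
of \cite{Ha1}.

\begin{thm}\label{A3}
The graph $\ddd_\FF$ is $\delta$-hyperbolic for all $M$, $S$ and $\FF$,
where $\delta$ is as in Theorem \ref{A1}.
\end{thm}

In Section \ref{SB}, we set up the surgery constructions, and reduce everything
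to the first statement of Theorem \ref{A2}.
This is proved in Section \ref{SC}.
Two elementary facts about trees are postponed to Section \ref{SD}.

\section{The main construction}\label{SB}

If $\chi(S)\ge0$, then $\ddd$ has only one vertex.
We therefore assume that $\chi(S)<0$, and fix a hyperbolic metric on $S$ with
geodesic boundary.
The letters $a,b,c$ will denote meridians which are geodesic.
When three of them are considered together, we perturb one slightly so that
there are no triple points.
In the universal cover of $S$, lifts of two such curves are lines which meet
at most once.

\begin{lem}\label{B1}
Let $a,b$ be distinct.

(1) A closed curve formed from one arc of $a$ and one arc of $b$ is essential
in $S$.

(2) Suppose that a closed curve formed from arcs $\alpha,\beta,\alpha',\beta'$,
in that order, is null-homotopic in $S$, where $\alpha,\alpha'\subseteq a$ and
$\beta,\beta'\subseteq b$.
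Then $\alpha$ and $\alpha'$ contain the same number of points of $b$.
\end{lem}

\begin{proof}
A null-homotopic curve lifts to a closed curve in the universal cover.
In (1), this would give two lines meeting twice.
In (2), a lift of $b$ which crosses the interior of one $a$-side must cross the
closed curve again.
It misses the $b$-sides, so it crosses the other $a$-side, exactly once.
\end{proof}

Let $\tilde M$ be the universal cover of $M$.
From now on, ``lift'' will always mean a lift to $\tilde M$.
The group $\pi_1(M)$ is torsion-free, since $M$ is aspherical.
Given a meridian, $x$, choose a disc which it bounds.
Each lift of this disc separates $\tilde M$, and has trivial stabiliser.
The lifts are therefore dual to a tree, $T_x$, on which $\pi_1(M)$ acts with
trivial edge stabilisers and without inversions.
A lift of an arc transverse to $x$ determines an edge path in $T_x$.

\begin{defn}
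Let $\gamma$ be an arc or curve in $S$ transverse to $x$.
A \emph{wave} of $\gamma$ with respect to $x$ is a subarc which meets $x$
precisely in its endpoints, and which forms a null-homotopic loop in $M$
with an arc of $x$.
We say that $\gamma$ is \emph{efficient} with respect to $x$ if it has no wave.
\end{defn}

Waves are the inefficient bigons of \cite{BI}, and they correspond to
backtracks in $T_x$.
Thus an arc is efficient if and only if its path in $T_x$ is a geodesic.
If a lift of $\gamma$ meets some lift of $x$ twice, then there is a wave
between the two points.
In particular, any meridian which crosses $x$ has a wave.
The crossings at the two ends of a wave have opposite signs.

The following estimate is well known.

\begin{lem}\label{B2}
If two meridians, $x,y$, meet transversely in at most $2k$ points, then
$d(x,y)\le1+\log_2(k+1)$.
\end{lem}

\begin{proof}
We can assume that they are geodesic, and that they meet.
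A wave of $x$ cuts $y$ into two arcs.
By Lemma \ref{B1}, it forms a meridian with each of them, and these meridians can be
pushed off $y$.
One of them meets $x$ in at most $k-1$ points.
Since $\frac{k-1}2+1=\frac{k+1}2$, the result follows by induction on the number
of points.
\end{proof}

We will also need to perform many surgeries at once.
Let $x,y$ be transverse meridians, and put their discs in general position.
We refer to the arcs of intersection of the discs as \emph{chords}.
(Closed curves of intersection will do no harm.)
Each point of $x\cap y$ is an end of exactly one chord.
The two ends of a chord have opposite signs, and lie on the same pair of lifts.

Let $\alpha$ be an arc of $x$.
If a chord, $\kappa$, has both ends in $\alpha$, write $\alpha_\kappa$ for the
subarc of $\alpha$ between them.
We say that $\kappa'$ is \emph{nested} in $\kappa$ if
$\alpha_{\kappa'}\subseteq\alpha_\kappa$.
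Since chords are disjoint, this holds for any chord with an end in $\alpha_\kappa$.

Let $\KK$ be a set of chords with both ends in $\alpha$, which contains every chord
nested in any of its members.
It cuts the disc bounded by $y$ into \emph{pieces}.
Given a piece, $P$, let $z_P$ be the closed curve in $S$ obtained from
$\partial P$ by replacing each chord $\kappa\in\KK$ by the arc $\alpha_\kappa$.

\begin{lem}\label{B3}
The curves $z_P$ are null-homotopic in $M$.
After a small homotopy, they are simple and pairwise disjoint, and
$z_P\cap x$ consists of the ends of those chords which lie in $P$ and
do not belong to $\KK$.
\end{lem}

\begin{proof}
The first statement holds because $\kappa$ and $\alpha_\kappa$ are homotopic in the
disc bounded by $x$.

For the second, start with the curve $y$, and take the chords of $\KK$ in an order
in which each comes after those nested in it.
When we reach $\kappa$, the curves constructed so far miss the interior of
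$\alpha_\kappa$.
Delete a small arc of $y$ about each end of $\kappa$, and add a parallel copy
of $\alpha_\kappa$ on each side of $\alpha$, closer to $\alpha$ than any earlier copy.
Since the ends of $\kappa$ have opposite signs, this splits one curve into two,
in the same way that $\kappa$ splits the corresponding piece.
It removes two points of intersection with $x$, and creates none.
\end{proof}

Some of the curves $z_P$ may be inessential in $S$.
This will need some attention later.

Now let $x=\alpha\cup\beta$ be a bicorn meridian of $a$ and $b$.
By the condition on signs, the two ends of $\beta$ lie on the same side of $\alpha$.
Pushing $\alpha$ slightly to that side, we get a curve which meets $a$ precisely in
the points of $a$ interior to $\beta$.
We call this \emph{pushing $x$ off $a$}.
We can similarly push $x$ off $b$.

Suppose that $x$, pushed off $a$, still meets $a$.
Then $a$ has a wave, $\alpha'$, with respect to $x$.
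Its ends bound an arc, $\beta'$, in the interior of $\beta$.
By Lemma \ref{B1}, $\alpha'\cup\beta'$ is a bicorn meridian, and it can be made
disjoint from $x$.
We say that it is obtained from $x$ by \emph{surgery towards} $a$.

\begin{lem}\label{B4}
The set $\LL(a,b)$ spans a connected subgraph of $\ddd$.
\end{lem}

\begin{proof}
Surgery towards $a$ reduces the number of intersections with $a$.
Repeating it gives a path in $\LL(a,b)$ from any bicorn meridian to $a$.
Finally, if $b$ meets $a$, then a wave of $a$ gives a bicorn meridian which
can be made disjoint from $b$.
\end{proof}

To pass from slim triangles to hyperbolicity, we use Proposition 3.1 of \cite{B},
which is a version of a criterion in \cite{MS}.

\begin{lem}\label{B5}
(Masur, Schleimer; Bowditch)
Given $h\ge0$, there is some $k\ge0$ with the following property.
Let $G$ be a connected graph, and suppose that to each pair of vertices, $a,b$,
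there is associated a connected subgraph, $L(a,b)$, containing them.
Suppose that:

(1) $L(a,b)$ lies in the $h$-neighbourhood of $L(a,c)\cup L(c,b)$, for all $a,b,c$;

(2) $L(a,b)$ has diameter at most $h$ in $G$, whenever $a,b$ are equal or adjacent.

Then $G$ is $k$-hyperbolic, and $L(a,b)$ is within Hausdorff distance $k$ of any
geodesic from $a$ to $b$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{A1}, \ref{A2} and \ref{A3}]
The first statement of Theorem \ref{A2} is proved in Section \ref{SC}.
Assuming it, we apply Lemma \ref{B5} with $h=13$ to the subgraphs spanned by
the sets $\LL(a,b)$.
They are connected by Lemma \ref{B4}, and they satisfy (1) in both $\ddd$ and $\ddd_\FF$.

If $d(a,b)\le1$, then $\LL(a,b)=\{a,b\}$.
If $a$ and $b$ both miss a member of $\FF$, then so does every curve in $a\cup b$,
and so $\LL(a,b)$ has diameter at most 1 in $\ddd_\FF$.
This gives (2) for both graphs.
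\end{proof}

We end this section with three remarks.

First, if $S'\subseteq S$ is a $\pi_1$-injective subsurface, and $a,b$ lie in $S'$,
then so does every element of $\LL(a,b)$.
It follows that $\ddd(M,S')$ is quasiconvex in $\ddd(M,S)$, with a universal constant.

Second, we have counted a meridian parallel to $\partial S$ as a vertex.
If there is such a meridian, then $\ddd$ has diameter at most 2.
If one discards these vertices, hyperbolicity can fail, as is shown by the spotted
handlebodies of \cite{Ha2}.

Third, we use only that $M$ is orientable and that $\pi_1(M)$ is torsion-free.
In particular, $M$ need not be compact.
Since $\delta$ is universal, we can then allow $S$ to have infinite type,
by exhausting it with compact $\pi_1$-injective subsurfaces.
The distance between two vertices is eventually constant in such an exhaustion,
so the four-point inequality passes to the limit.

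\section{Slim triangles}\label{SC}

In this section, we prove the first statement of Theorem \ref{A2}.
We can assume that $a,b,c$ are distinct, and that the given element of $\LL(a,b)$
is a bicorn meridian, $x=\alpha\cup\beta$.
The main step is:

\begin{prop}\label{C1}
Let $y$ be either $c$, or a bicorn meridian of $a$ and $c$ whose $a$-side lies in
$\alpha$, pushed off $a$.
If $\beta$ is efficient with respect to $y$, then $d(x,\LL(a,c))\le13$.
\end{prop}

To see that this is enough, call a bicorn meridian a \emph{candidate} if it is formed
from an arc of $c$ and an arc of $\alpha$, or from an arc of $c$ and an arc of $\beta$.
If there are no candidates, then $\beta$ has no wave with respect to $c$, and we
take $y=c$.

Otherwise, choose a candidate, $y$, whose $c$-side, $\gamma$, is minimal under
inclusion.
After interchanging $a$ and $b$ if necessary, its other side lies in $\alpha$.
Push it off $a$.
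The arc $\beta$ meets $y$ only in the interior of $\gamma$.
A wave of $\beta$ with respect to $y$ would therefore form a candidate with a proper
subarc of $\gamma$, contrary to minimality.
So $\beta$ is efficient, and Proposition \ref{C1} applies.\\

We now fix $x$ and $y$ as in Proposition \ref{C1}.
Write $T=T_y$, and let $\pi$ be the map which sends a point of $\tilde M$, not on a
lift of the disc, to the corresponding vertex of $T$.
Push $x$ off $a$.
If it misses $a$, there is nothing to prove.

Given a wave of $a$ with respect to $x$, define its \emph{weight} to be the number of
points of $y$ on the subarc of $\beta$ between its ends.
Since $\beta$ is efficient, this is also the distance in $T$ between the images of the
ends of a lift of the wave.
Let $n$ be the least weight of any such wave.

Let $x_1=\alpha_1\cup\beta_1$ be obtained from $x$ by surgery along a wave of
weight $n$.
Continue surgering towards $a$ in any way.
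We get a path $x_1,\ldots,x_r$ of bicorn meridians, $x_t=\alpha_t\cup\beta_t$, where
$\beta_{t+1}$ lies in the interior of $\beta_t$, and $d(x_r,a)\le1$.

For each $t$, consider the chords of $x_t$ and $y$.
(Here $x_t$ is not pushed off either curve.)
No chord has both ends in $\beta_t$, since $\beta$ is efficient.
We call a chord \emph{mixed} if it has one end in each of $\alpha_t$ and $\beta_t$,
and \emph{pure} if it has both ends in $\alpha_t$.
The number of mixed chords is
$$ n_t=|\beta_t\cap y|\le n. $$
Let $D_t$ be the greatest number of pure chords in a chain, each nested in the next.

There are two cases, according to the size of $D_t$.
If it is large, we find a meridian close to $x_t$ which is made from $a$ and $c$ alone.

\begin{lem}\label{C2}
If $D_t>n/40$, then $d(x_t,\LL(a,c))\le8$.
\end{lem}

\begin{proof}
Write $D=D_t\ge1$.
Apply Lemma \ref{B3} to $x_t$ and $y$, with $\KK$ the set of all pure chords.
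The pieces are the vertices of a finite tree, whose edges are the pure chords.
If $y\ne c$, then its $a$-side is disjoint from $x_t$, and we take as root the piece
which contains that side.
If $y=c$, we take any piece as root.
For every other piece, $P$, the curve $z_P$ consists alternately of arcs of $a$ and
arcs of $c$.
We say that $P$ is \emph{essential} if $z_P$ is essential in $S$.

Suppose that $P$ is a leaf other than the root, bounded by the chord $\kappa$.
Then the interior of the $c$-side of $z_P$ contains no end of a pure chord, so it misses
$\alpha_\kappa$.
By Lemma \ref{B1}(1), $z_P$ is a bicorn meridian of $a$ and $c$.
In particular, $P$ is essential.
There is at least one such leaf, so every essential $z_P$ is within distance 1 of
$\LL(a,c)$.

We claim that there are at least $D/2$ essential pieces other than the root.
Define the \emph{size} of a pure chord, $\kappa$, to be $|\alpha_\kappa\cap c|$.
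The chords in a nested chain have distinct sizes, so at least $D$ sizes occur.
For each of these, choose a chord of that size as far as possible from the root,
and take the piece immediately beyond it.
If this piece had valence two and were inessential, then by Lemma \ref{B1}(2) its other
chord would have the same size, and would be further from the root.
We thus have at least $D$ non-root pieces, each of which is essential or has valence at
least three.
The non-root pieces of valence at least three are no more numerous than the non-root
leaves, and these leaves are essential.
This proves the claim.

There are at most $n$ mixed chords in all.
Some essential piece, $P$, therefore contains at most $2n/D<80$ of them.
By Lemmas \ref{B3} and \ref{B2}, we have $d(z_P,x_t)\le1+\log_2 80<8$.
Hence $d(z_P,x_t)\le7$, and the result follows.
\end{proof}

If $D_t$ is small, then both ends of the homotopy from $\alpha_t$ to $\beta_t$ are close
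to being efficient.
We show that this forces $x_t$ to spiral about $x_1$, so that the path has made no progress.

\begin{lem}\label{C3}
If $n\ge1$ and $D_t\le n/40$, then $d(x_t,x_1)\le3$.
\end{lem}

\begin{proof}
Write $D=D_t$, and suppose that $t>1$.
Fix a lift, $\tilde\beta_1$, of $\beta_1$.
It maps to a geodesic segment, $\sigma\subseteq T$, of length $n$.
Let $\tilde x_1$ be the lift of $x_1$ containing $\tilde\beta_1$, and let
$\tilde x_t=\tilde\alpha_t\cup\tilde\beta_t$ be the lift of $x_t$ with
$\tilde\beta_t\subseteq\tilde\beta_1$.
Orient $\beta_1$, and orient $\alpha_t$ so that it starts where $\beta_t$ does.
The arc $\tilde\beta_t$ maps to a subsegment of $\sigma$, with consecutive vertices
$g_0,\ldots,g_{n_t}$.

\emph{Step 1: there is only room for one wave.}
The mixed chords cut the disc bounded by $\tilde x_t$ into strips, $R_0,\ldots,R_{n_t}$,
where $R_i$ meets $\tilde\beta_t$ in an arc which maps to $g_i$.
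For a point $s\in\tilde\alpha_t$ not on a chord, let $f(s)$ be the index of the strip
containing it.
Then $f$ is non-decreasing.
We can join $s$ to $\tilde\beta_t$, within its strip, by a path which crosses at most $D$
chords and avoids the closed curves of intersection.
Hence
$$ d_T(\pi(s),g_{f(s)})\le D. $$

Any wave of $a$ with respect to $x$ has weight at least $n$.
If it lies in $\alpha_t$, it follows that $f$ increases along it by at least $n-2D$.
Since $2(n-2D)>n\ge n_t$, the arc $\alpha_t$ cannot contain two such waves with
disjoint interiors.

Now push $x_1$ off $a$, and $x_t$ off $b$.
Since $\beta_t$ is disjoint from $\alpha_1$, the two curves meet precisely in the points
which are interior to both $\alpha_t$ and $\beta_1$.
Thus $\tilde\alpha_t$ determines a closed path in $T_{x_1}$.
Any subarc of $\tilde\alpha_t$ with both ends on one lift of $\beta_1$ has both ends on one
lift of $x$, and so contains a wave with respect to $x$.
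The closed path therefore has at most one backtrack.
In other words, it runs out along a geodesic and then returns.

It follows that the points of $x_t\cap x_1$ occur along $\tilde\alpha_t$ in the order
$$ p_1,\ldots,p_m,\ q_m,\ldots,q_1, $$
where $p_k,q_k\in h_k\tilde\beta_1$, and $h_1,\ldots,h_m\in\pi_1(M)$ are distinct.
If $m\le2$, we are done by Lemma \ref{B2}.
So suppose that $m\ge3$.

\emph{Step 2: the elements $h_k$ lie in a cyclic group.}
The subarc from $p_k$ to $q_k$ contains a wave with respect to $x$.
Hence $f(p_k)\le2D$ and $f(q_k)\ge n-2D$.
By the inequality in Step 1, the geodesic from $\pi(p_k)$ to $\pi(q_k)$ runs through the
segment, $J\subseteq\sigma$, from $g_{3D}$ to $g_{n-3D}$, in that direction.
This geodesic lies in $h_k\sigma$.
Thus $\sigma\cap h_k\sigma$ contains $J$, which has length $n-6D\ge\frac{17}{20}n$.

By Lemma \ref{D1}, the segments $\sigma$ and $h_k\sigma$ induce the same orientation on
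$J$, and there is some $u\in\pi_1(M)$ with $h_k=u^{i_k}$ for all $k$.
The exponents $i_k$ are distinct.

\emph{Step 3: the order of the points along $\beta_1$.}
Let $e$ be the edge of $T_{x_1}$ dual to $\tilde x_1$.
The edges $h_1e,\ldots,h_me$ occur in this order along a geodesic.
By Lemma \ref{D2}, the sequence $i_1,\ldots,i_m$ is monotone.

On $\tilde\beta_1$, the points of intersection with lifts of $x_t$ are the points
$h_k^{-1}p_k$ and $h_k^{-1}q_k$.
The segment $h_k^{-1}J\subseteq\sigma$ contains the midpoint of $\sigma$ in its interior.
By Step 2, the image of $h_k^{-1}p_k$ comes before this midpoint, and the image of
$h_k^{-1}q_k$ comes after it.
So along $\beta_1$, all the points $p_k$ precede all the points $q_k$.

Let $e'$ be the edge of $T_{x_t}$ dual to $\tilde x_t$.
The first $m$ edges of $T_{x_t}$ crossed by $\tilde\beta_1$ are the edges $h_k^{-1}e'$,
in some order.
They are distinct, so they form a geodesic.
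By Lemma \ref{D2} again, they occur in monotone order of $i_k$, and hence of $k$.
The same holds for the last $m$ edges.
We conclude that $p_{m-1}$ and $p_m$ are consecutive along $\beta_1$, among all the points
of $x_t\cap x_1$, and that the same is true of $q_{m-1}$ and $q_m$.

\emph{Step 4: a meridian close to both curves.}
The ends of a chord lie on the same pair of lifts.
So the chords of $x_t$ and $x_1$ are $\kappa_1,\ldots,\kappa_m$, where $\kappa_k$ joins
$p_k$ to $q_k$.
Apply Lemma \ref{B3} to these two curves, with the arc $\alpha_t$ and with
$\KK=\{\kappa_{m-1},\kappa_m\}$.
Let $P$ be the piece of the disc bounded by $x_1$ which lies between these two chords.

The curve $z_P$ has four sides.
Two are the arcs of $\beta_1$ from $p_{m-1}$ to $p_m$ and from $q_{m-1}$ to $q_m$.
The others are the arcs of $\alpha_t$ from $p_m$ to $q_m$ and from $p_{m-1}$ to $q_{m-1}$.
The last of these contains more points of $b$ than the previous one, so $z_P$ is essential
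by Lemma \ref{B1}(2).
It is therefore a meridian.

By Step 3, $P$ contains no other chord, and so $z_P$ is disjoint from $x_t$.
Also, $z_P$ can be made to meet $x_1$ in at most four points: two on its longer $a$-side,
and at most one on each $b$-side.
By Lemma \ref{B2}, $d(z_P,x_1)\le2$.
Hence $d(x_t,x_1)\le3$.
\end{proof}

We can now put the two cases together.

\begin{proof}[Proof of Proposition \ref{C1}]
Recall that $d(x,x_1)\le1$, and that $a,y\in\LL(a,c)$.

Suppose first that $n=0$.
Then all the chords of $x_1$ and $y$ are pure.
Either there are none, and $d(x_1,y)\le1$, or else $D_1\ge1$, and Lemma \ref{C2}
applies to $x_1$.

Now suppose that $n\ge1$.
If $D_t\le n/40$ for all $t$, then Lemma \ref{C3} gives $d(x,x_r)\le4$, and so
$d(x,a)\le5$.
Otherwise, let $t$ be the first index with $D_t>n/40$.
Either $t=1$, or Lemma \ref{C3} applies to $x_{t-1}$.
In both cases, $d(x,x_t)\le5$.
By Lemma \ref{C2}, we get $d(x,\LL(a,c))\le5+8=13$.
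\end{proof}

\section{Translates of a segment in a tree}\label{SD}

Here we prove the two facts about trees which were used in Lemma \ref{C3}.
Both are of a standard kind in the theory of group actions on trees
(cf.\ \cite{CM}), but we give the arguments in the form we need.

\begin{lem}\label{D1}
Let a torsion-free group act on a simplicial tree, with trivial edge stabilisers and
without inversions.
Let $\sigma$ be a segment of length $n>0$, and let $H$ be the set of elements, $h$, such
that $\sigma\cap h\sigma$ has length at least $\frac{17}{20}n$.
Then $\sigma$ and $h\sigma$ induce the same orientation on their intersection for every
$h\in H$, and $H$ lies in a cyclic subgroup.
\end{lem}

\begin{proof}
Identify $\sigma$ with $[0,n]$, and note that $H$ is closed under inversion.
Given $h\in H$, let $I=\sigma\cap h^{-1}\sigma$.
Then $h$ maps $I$ isometrically into $\sigma$.

If it reverses orientation, then $h^2$ fixes $I\cap hI$, which has positive length.
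So $h^2=1$, and hence $h=1$, a contradiction.
Thus $h$ acts on $I$ as a translation, $s\mapsto s+\tau(h)$.
Here $|\tau(h)|\le\frac3{20}n$, and $I$ contains $[\frac3{20}n,\frac{17}{20}n]$.

It follows that the commutator of any two elements of $H$ fixes
$[\frac9{20}n,\frac{11}{20}n]$, and so is trivial.
Therefore $H$ generates an abelian group, $A$.
If $h\in H$ is non-trivial, then $\tau(h)\ne0$, and $h$ is hyperbolic.
In this case, $A$ preserves the axis of $h$, and acts on it by translations.
This action is faithful, since edge stabilisers are trivial.
So $A$ is cyclic.
\end{proof}

\begin{lem}\label{D2}
Let $u$ be an automorphism of a simplicial tree which is not an inversion, and let $e$ be
an edge.
If a geodesic contains three or more distinct edges of the form $u^ie$, then these occur
along it in monotone order of $i$.
\end{lem}

\begin{proof}
Let $C$ be the fixed subtree of $u$ if $u$ is elliptic, and its axis if $u$ is hyperbolic.
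The midpoints of the edges $u^ie$ are all at the same distance from $C$.
Along a geodesic, the distance to a subtree takes each positive value at most twice.
So $e$ lies in $C$.
Since the edges are distinct, $u$ is hyperbolic, and they occur along its axis in order
of $i$.
The geodesic meets the axis in a segment, and the result follows.
\end{proof}

\end{document}
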